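\documentclass[10pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\DtN}{\mathscr{L}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bK}{\mathbf{K}}
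\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dN}{\partial_{\mathsf{N}}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of a KPZ-type limit]{A short proof of the KPZ-type limit for growth driven by a non-Markovian diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C24, 60H15, 60F17, 58J65}

\begin{document}

\begin{abstract}
Dembo and Yang proved that an interface pushed by the boundary trace of a reflecting Brownian motion, whose metric depends on the interface, has fluctuations given by a regularized KPZ-type equation. We give a short proof of this theorem. One application of It\^o's formula, to the solution of a Neumann problem, turns the forcing into a martingale, and the same identity yields its bracket. The only elliptic input is the solvability of the Euclidean Neumann problem.
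\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Laplacian growth, an interface advances at the places where a diffusing particle meets it. The interface in turn shapes the motion of the particle, and this feedback makes fluctuations hard to study. Dembo and Yang \cite{DY} introduced a continuum model of this kind, motivated by reinforced and excited random walks. Their main theorem says that its fluctuations converge to a regularized version of the Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}.

The purpose of this paper is to give a short, self-contained proof of that theorem. The argument has two parts.
\begin{enumerate}
\item The fluctuation field solves the limiting equation exactly, but with a different additive forcing. This forcing converges in law to the Gaussian one. (See Proposition \ref{prop:forcing}.)
\item The solution depends continuously on the forcing until it blows up. (See Lemma \ref{lemma:stability}.)
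\end{enumerate}

\subsection{The growth model and its KPZ-type limit}

Let $d\geq1$, and let $\M\subseteq\R^{d+1}$ be compact and connected, with smooth boundary $\Sigma$ of surface measure $1$. We write $\Delta$, $\nabla$ and $\dd z$ for the Laplacian, gradient and surface measure on $\Sigma$, and $\mathsf{N}$ for the inward unit normal. Fix a real, symmetric kernel $\bK\in\Cs^\infty(\Sigma\times\Sigma)$ with $\int_\Sigma\bK(x,z)\,\dd z=1$, and put $\bK f=\int_\Sigma\bK(\cdot,z)f(z)\,\dd z$.

A height function $a$ on $\Sigma$ determines a metric on $\M$ as follows. Take a collar $\Sigma\times[0,\rho_0]$ in normal coordinates $(z,\rho)$, and a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\rho_0,\infty)$. Set
\begin{equation}\label{eq:metric}
\mathbf{g}[a]:=\mathbf{g}_{\mathrm{Euc}}+(1-\chi(\rho))\,\dd a\otimes\dd a
\end{equation}
on the collar, and $\mathbf{g}[a]:=\mathbf{g}_{\mathrm{Euc}}$ elsewhere. Let $\Delta_a$ be the Laplacian of $(\M,\mathbf{g}[a])$. The inward unit normal of this metric is $\mathsf{N}$. Its boundary measure is $w_a\,\dd z$, of total mass $\Vol_a$, where
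\[
w_a:=(1+|\nabla a|^2)^{1/2},\qquad \Vol_a:=\int_\Sigma w_a\,\dd z.
\]

\begin{construction}[\cite{DY}]\label{construction:model}
For $\e>0$, the height $\bI^\e_t\in\Cs^\infty(\Sigma)$ and the particle $\fq^\e_t\in\Sigma$ evolve together for $t\geq0$.
\begin{enumerate}
\item The height solves
\begin{equation}\label{eq:model}
\partial_t\bI^\e_t=\Delta\bI^\e_t+\e^{-1/4}\,\Vol_{\bI^\e_t}\,\bK(\cdot,\fq^\e_t).
\end{equation}
\item The particle is $\fq^\e_t=\fb_{\theta_t}$, where $\theta_t:=\sup\{r\geq0:L_r\leq t/\e\}<\infty$. Here $\fb$ is a reflecting Brownian motion in $\M$ with boundary local time $L$, and its metric at time $r$ is $\mathbf{g}[\bI^\e_{\e L_r}]$.

Precisely, $\fb$ is a continuous semimartingale for a filtration satisfying the usual conditions. The processes $L_r$ and $\bI^\e_{\e L_r}$ are continuous and adapted, and $L$ is non-decreasing, starts at $0$, and grows only when $\fb\in\Sigma$. For $U\in\Cs^2(\M)$,
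\begin{equation}\label{eq:ito}
\dd U(\fb_r)=\Delta_{\bI^\e_{\e L_r}}U(\fb_r)\,\dd r+\dN U(\fb_r)\,\dd L_r+DU(\fb_r)\cdot\dd\fm_r,
\end{equation}
where $D$ is the Euclidean gradient and $\fm$ is the local martingale part of $\fb$.
\end{enumerate}
\end{construction}

As in \cite{DY}, we take this process as given. The starting point of $\fb$ is arbitrary. The object of study is the fluctuation field
\[
\bY^\e_t:=\e^{-1/4}\big(\bI^\e_t-\e^{-1/4}t\big),
\]
and we assume that $\bY^\e_0=\bY_0\in\Cs^\infty(\Sigma)$ does not depend on $\e$.

Let $\DtN$ be the Euclidean Dirichlet-to-Neumann map, which sends $f$ to the derivative $\dN$ of its harmonic extension. It is self-adjoint and non-positive on $\mathrm{L}^2(\Sigma)$, its spectrum is discrete, and its kernel consists of the constants. With $\xi$ a space-time white noise on $[0,\infty)\times\Sigma$, the limiting equation is
\begin{equation}\label{eq:limit}
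\partial_t\fh_t=\Delta\fh_t+\tfrac12\bK|\nabla\fh_t|^2+\sqrt2\int_\Sigma[\bK(\cdot,z)-1]\,(-\DtN)^{-1/2}\xi(t,z)\,\dd z,\qquad\fh_0=\bY_0.
\end{equation}
We read it in Duhamel form, and let $\tau_\fh\in(0,\infty]$ be the lifetime of its maximal solution in $\Cs^2(\Sigma)$; see Section \ref{subsection:stability}.

\begin{theorem}\label{theorem:main}
Fix $T>0$ and an integer $k\geq2$. There are a coupling of the family $\{\bY^\e\}$ with $\fh$, and numbers $\kappa[\delta,\e]\geq0$ that tend to $0$ as $\e\to0$ for each $\delta>0$, with the following property. With probability tending to $1$ as $\e\to0$,
\begin{equation}\label{eq:main}
\sup_{0\leq t\leq(\tau_\fh-\delta)\wedge T}\|\bY^\e_t-\fh_t\|_{\Cs^k(\Sigma)}\leq\kappa[\delta,\e]\qquad\text{for all }\delta>0.
\end{equation}
\end{theorem}

The case $T=1$, $k=2$ is \cite[Theorem 1.5]{DY}. Three points of comparison should be recorded.
\begin{itemize}
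\item The limiting equation is displayed in \cite{DY} without the factors $\frac12$ and $\sqrt2$. The proof there does produce them; see the quadratic term in \cite[Lemma 4.2]{DY} and the bracket in \cite[Definition 3.1]{DY}. We have restored both.
\item We have made two conventions explicit. The metric is updated on the local-time clock, which is what gives the generator in \cite[Section 5.2]{DY}. Also, the interpolation \eqref{eq:metric} is written so that $\mathbf{g}[0]$ is exactly Euclidean, as the appearance of $\DtN$ in the limit requires.
\item A second theorem of \cite{DY} removes the regularization $\bK$ when $d=1$. Its proof is independent of the growth model, and we do not revisit it.
\end{itemize}

\subsection{Background and previous work}

\subsubsection{The original proof}
The natural way to average the last term of \eqref{eq:model} is to center it and invert the generator of the particle, with the interface frozen. This generator is a Dirichlet-to-Neumann map \cite{Hsu}. The idea is described in \cite[Section 3.4.1]{DY}, together with an obstacle: differentiating in the interface destroys the centering on which the inverse relies. To get around it, \cite{DY} introduces a spectral parameter, iterates a resolvent expansion, differentiates powers of the resolvent in the metric, and estimates the brackets of the resulting martingales one by one.

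Our observation is that no spectral parameter is needed. The centering holds for every interface, so one can differentiate the solution of the centered problem as a whole. This takes a few lines (Lemma \ref{lemma:neumann}). Since we solve the problem inside $\M$, the Dirichlet-to-Neumann map of a non-Euclidean metric never appears. We then read the bracket off the same It\^o formula. We keep from \cite{DY} the Taylor expansion that gives the quadratic term, the use of a second averaging for the bracket, and a final comparison by Gronwall's inequality.

\subsubsection{Poisson equations with a parameter}
The method itself is classical. For martingale approximation of additive functionals, see \cite{KV,KLO}. Correctors that depend on a slow variable are used in \cite{PSV,PV,RX}. For self-interacting diffusions, the corrector of the frozen dynamics is differentiated in time in \cite{BLR}, and a central limit theorem is proved in \cite{BR}. What we add is a direct implementation of this method for the present model.

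\subsubsection{Shape theorems}
Laws of large numbers for related growth models with memory are proved in \cite{DGHS,DYflow}. We do not use them.

\subsection{Organization of the paper}
Section \ref{section:notation} fixes notation and states three standard results. Section \ref{section:outline} deduces Theorem \ref{theorem:main} from convergence of the forcing. Section \ref{section:forcing} reduces that convergence to a martingale approximation, which is proved in Section \ref{section:martingale}.

\section{Function spaces, notation and standard results}\label{section:notation}

\begin{enumerate}
\item Function spaces are over $\Sigma$ unless another domain is shown. We write $\langle\cdot,\cdot\rangle$ for the $\mathrm{L}^2$ inner product and $\bar f:=\langle f,1\rangle$.
\item Let $(e_j)_{j\geq1}$ be an orthonormal basis with $-\Delta e_j=\lambda_je_j$, and let $\|f\|_{\Hs^s}^2:=\sum_j(1+\lambda_j)^s\langle f,e_j\rangle^2$. Fix an integer $m>\max(k,5)+d/2$, so that $\Hs^m$ embeds in $\Cs^k$ and in $\Cs^5$. Let $\Xs:=\Cs([0,T];\Hs^{m+2})$.
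\item Throughout, $\e$ is small. Constants in $\lesssim$ and $\mathrm{O}(\cdot)$ are deterministic and depend only on $\M,\chi,\bK,\bY_0,T,m$. We usually drop the superscript $\e$.
\item Put $f_j:=\bK e_j$. Smoothness of $\bK$ gives
\begin{equation}\label{eq:summable}
\sum_j(1+\lambda_j)^{m+2}\|f_j\|_{\Cs^2}^2\lesssim\sum_{i,j}(1+\lambda_i)^m(1+\lambda_j)^{m+2}\langle e_i,\bK e_j\rangle^2<\infty,
\end{equation}
because the double sum is the squared $\mathrm{L}^2(\Sigma\times\Sigma)$-norm of $(1-\Delta_x)^{m/2}(1-\Delta_z)^{(m+2)/2}\bK$.
\item Put $\En(f,f'):=\langle f-\bar f,(-\DtN)^{-1}(f'-\bar f')\rangle$, so that $0\leq\En(f,f)\lesssim\|f\|_{\mathrm{L}^2}^2$. Let $\bW_t$ be the integral over $[0,t]$ of the noise term in \eqref{eq:limit}. Its coordinates $\langle\bW_t,e_j\rangle$ are jointly Brownian, with covariances $2t\,\En(f_i,f_j)$. By Doob's inequality and \eqref{eq:summable}, $\bW\in\Xs$ almost surely.
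\end{enumerate}

Apart from basic stochastic calculus, we use the following results.
\begin{enumerate}[label=(\Alph*)]
\item \emph{The Euclidean Neumann problem} \cite[Theorem 3.1]{Nardi}. Let $F\in\Cs^{0,1/2}(\M)$ and $f\in\Cs^{1,1/2}(\Sigma)$ satisfy $\int_\M F=\int_\Sigma f$. Then the problem $\Delta_0U=F$, $-\dN U=f$ has a solution $U\in\Cs^{2,1/2}(\M)$, unique up to an additive constant.
\item \emph{The martingale central limit theorem} \cite[Theorem 7.1.4]{EK}, \cite[Theorem 2.1(i)]{Whitt}. Let $M^\e$ be c\`adl\`ag $\R^J$-valued martingales starting at $0$, whose jumps are bounded by deterministic constants tending to $0$. Let $(c_{ij})$ be a covariance matrix. Suppose that the quadratic covariations satisfy $[M^{\e,i},M^{\e,j}]_t\to c_{ij}t$ in probability for all $i,j,t$. Then $M^\e$ converges in law, in the Skorokhod space, to Brownian motion with covariance $(c_{ij})$.
\item \emph{Strassen's coupling} \cite[Theorems 3.1.2 and 3.3.1]{EK}. If $X^\e\to X$ in law in a Polish space, then each $X^\e$ can be coupled with $X$ so that their distance tends to $0$ in probability.
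\end{enumerate}

\section{Outline of the proof of Theorem \ref{theorem:main}}\label{section:outline}

\subsection{Step 1: the forcing in the equation for $\bY$}
Write $Q(y):=\frac12\bK|\nabla y|^2$. We define the forcing to be whatever makes $\bY$ solve the limiting equation:
\[
\bZ_t:=\bY_t-\bY_0-\int_0^t\big(\Delta\bY_s+Q(\bY_s)\big)\,\dd s.
\]
We control $\bZ$ only up to the stopping time
\[
\sigma:=T\wedge\inf\{t\geq0:\|\bY_t\|_{\Hs^m}\geq\e^{-1/16}\}.
\]
After that time we continue it with a copy $\bW'$ of $\bW$ that is independent of the growth process:
\[
\widehat\bZ_t:=\bZ_{t\wedge\sigma}+\bW'_t-\bW'_{t\wedge\sigma}.
\]

\begin{prop}\label{prop:forcing}
As $\e\to0$, the process $\widehat\bZ$ converges in law to $\bW$ in $\Xs$.
\end{prop}

\subsection{Step 2: stability of the equation}\label{subsection:stability}
After an integration by parts in time, the Duhamel form of $\partial_ty=\Delta y+Q(y)+\partial_t\zeta$, with $y_0=\bY_0$ and $\zeta_0=0$, is
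\begin{equation}\label{eq:duhamel}
y_t=\mathrm{e}^{t\Delta}\bY_0+\int_0^t\mathrm{e}^{(t-s)\Delta}Q(y_s)\,\dd s+\zeta_t+\int_0^t\Delta\mathrm{e}^{(t-s)\Delta}\zeta_s\,\dd s.
\end{equation}
Thus $\bY$ solves \eqref{eq:duhamel} with $\zeta=\bZ$, and $\fh$ solves it with $\zeta=\bW$. The heat semigroup is a contraction on $\Hs^m$, and since $\bK$ is smooth,
\begin{equation}\label{eq:lipschitz}
\|Q(y)-Q(y')\|_{\Hs^m}\lesssim\big(\|y\|_{\Cs^1}+\|y'\|_{\Cs^1}\big)\|y-y'\|_{\Cs^1}.
\end{equation}
Picard iteration therefore gives a unique maximal solution $\fh$ in $\Hs^m$. By \eqref{eq:lipschitz} with $y'=0$, any solution in $\Cs^2$ lies in $\Hs^m$, and it stays bounded there while it is bounded in $\Cs^2$. So $\tau_\fh$ is also the lifetime in $\Hs^m$.

\begin{lemma}\label{lemma:stability}
Let $y,y'$ solve \eqref{eq:duhamel} on $[0,t_*]\subseteq[0,T]$ with forcings $\zeta,\zeta'$. Suppose both have $\Hs^m$-norm at most $A$ on this interval. Then, with $C$ depending only on $\Sigma,\bK,m$,
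\[
\sup_{t\leq t_*}\|y_t-y'_t\|_{\Hs^m}\leq(1+T)\,\mathrm{e}^{CAT}\sup_{t\leq t_*}\|\zeta_t-\zeta'_t\|_{\Hs^{m+2}}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the supremum on the right. Subtracting the two equations and using \eqref{eq:lipschitz} gives
\[
\|y_t-y'_t\|_{\Hs^m}\leq(1+T)\eta+CA\int_0^t\|y_s-y'_s\|_{\Hs^m}\,\dd s.
\]
Now apply Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}, assuming Proposition \ref{prop:forcing}}
By (C), each $\widehat\bZ^\e$ can be coupled with $\bW$ so that $\eta_\e:=\|\widehat\bZ^\e-\bW\|_\Xs\to0$ in probability. To put everything on one space, first sample $\xi$, which determines $\bW$ and $\fh$. Then, independently for each $\e$, sample $\widehat\bZ^\e$ from its conditional law given $\bW$, and $\bY^\e$ from its conditional law given $\widehat\bZ^\e$. Since $\bZ^\e$ and $\sigma$ are functions of $\bY^\e$, we still have $\bZ^\e=\widehat\bZ^\e$ on $[0,\sigma]$.

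Fix $\delta>0$, and set $t_\delta:=\max(\tau_\fh-\delta,0)\wedge T$. The random variable $A:=1+\sup_{t\leq t_\delta}\|\fh_t\|_{\Hs^m}$ is finite and does not depend on $\e$. Hence the event
\[
A<\e^{-1/16}\qquad\text{and}\qquad(1+T)\,\mathrm{e}^{CAT}\eta_\e<1
\]
has probability tending to $1$. On this event, let $t_*:=t_\delta\wedge\inf\{t<\tau_\fh:\|\bY_t-\fh_t\|_{\Hs^m}\geq1\}$. On $[0,t_*]$ we have $\|\bY_t\|_{\Hs^m}\leq A<\e^{-1/16}$. So $t_*\leq\sigma$, and Lemma \ref{lemma:stability} gives
\[
\sup_{t\leq t_*}\|\bY_t-\fh_t\|_{\Hs^m}\leq(1+T)\,\mathrm{e}^{CAT}\eta_\e<1.
\]
By continuity, this forces $t_*=t_\delta$. Therefore the left side of \eqref{eq:main}, which we call $S^\e_\delta$, tends to $0$ in probability.

It remains to choose $\kappa$. The variable $S^\e_\delta$ is finite and non-increasing in $\delta$. Take integers $n_\e\to\infty$ so slowly that $\mathbb{P}[S^\e_{1/n_\e}>1/n_\e]\to0$, and set $\kappa[\delta,\e]:=1/n_\e$ for $\delta\geq1/n_\e$. For $n>n_\e$ and $\frac1n\leq\delta<\frac1{n-1}$, let $\kappa[\delta,\e]$ be a number that $S^\e_{1/n}$ exceeds with probability at most $2^{-n}$. A union bound gives \eqref{eq:main}. \qed

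\section{Proof of Proposition \ref{prop:forcing}}\label{section:forcing}

\subsection{A martingale approximation}
Put $a_t:=\e^{1/4}\bY_t$. It differs from $\bI_t$ by a constant, so it defines the same metric. For $f\in\Cs^2$, define
\[
P_af:=\Vol_a\,f-\langle f,w_a\rangle,\qquad\bN_t(f):=\e^{-1/2}\int_0^{t\wedge\sigma}(P_{a_s}f)(\fq_s)\,\dd s.
\]
Note that $P_0f=f-\bar f$, and that $\langle P_af,w_a\rangle=0$ for every $a$. From now on, martingales in the variable $t$ refer to the filtration of $\fb$ taken at the times $\theta_t$.

\begin{prop}\label{prop:martingale}
For $f\in\Cs^2$, there is a c\`adl\`ag martingale $\bM(f)$, linear in $f$, starting at $0$ and constant after $\sigma$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sup_t|\bN_t(f)-\bM_t(f)|\lesssim\e^{1/4}\|f\|_{\Cs^2}$;
\item $\E\sup_t|\bM_t(f)|^2\lesssim\|f\|_{\Cs^2}^2$;
\item for each $t$, we have $[\bM(f)]_t-2(t\wedge\sigma)\En(f,f)\to0$ in probability as $\e\to0$.
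\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:forcing}, assuming Proposition \ref{prop:martingale}}
By \eqref{eq:model},
\[
\partial_t\bZ_t=\e^{-1/2}\big(\Vol_{a_t}\bK(\cdot,\fq_t)-1\big)-Q(\bY_t).
\]
Pair this with $e_j$. Since $\bK$ is symmetric and $\bar f_j=\bar e_j$, we get
\[
\partial_t\langle\bZ_t,e_j\rangle=\e^{-1/2}(P_{a_t}f_j)(\fq_t)+\big\langle f_j,\ \e^{-1/2}(w_{a_t}-1)-\tfrac12|\nabla\bY_t|^2\big\rangle.
\]
Apply $|\sqrt{1+u}-1-u/2|\leq u^2/8$ with $u=\e^{1/2}|\nabla\bY_t|^2$. For $t\leq\sigma$, it shows that the last term is $\mathrm{O}(\e^{1/2}\e^{-4/16}\|f_j\|_{\Cs^0})$. Together with (i), this gives
\begin{equation}\label{eq:coordinates}
\langle\widehat\bZ_t,e_j\rangle=\widehat\bM^j_t+\mathrm{O}(\e^{1/4}\|f_j\|_{\Cs^2}),\qquad\widehat\bM^j_t:=\bM_t(f_j)+\langle\bW'_t-\bW'_{t\wedge\sigma},e_j\rangle.
\end{equation}

Each $\widehat\bM^j$ is a martingale once the natural filtration of $\bW'$ is added. Its jumps are $\mathrm{O}(\e^{1/4}\|f_j\|_{\Cs^2})$, because $\widehat\bZ$ is continuous. Its first summand moves only until $\sigma$, and its second only after $\sigma$. So (iii) and polarization give
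\[
[\widehat\bM^i,\widehat\bM^j]_t=[\bM(f_i),\bM(f_j)]_t+2(t-t\wedge\sigma)\En(f_i,f_j)\longrightarrow2t\,\En(f_i,f_j)
\]
in probability. Let $\Pi_J$ be the projection onto $e_1,\ldots,e_J$. By (B) and \eqref{eq:coordinates}, $\Pi_J\widehat\bZ\to\Pi_J\bW$ in law for every $J$. This holds in the uniform topology, since the limit is continuous.

For the remaining coordinates, \eqref{eq:coordinates}, (ii) and Doob's inequality for $\bW'$ give
\[
\E\|\widehat\bZ-\Pi_J\widehat\bZ\|_\Xs^2\leq\sum_{j>J}(1+\lambda_j)^{m+2}\,\E\sup_{t\leq T}\langle\widehat\bZ_t,e_j\rangle^2\lesssim\sum_{j>J}(1+\lambda_j)^{m+2}\|f_j\|_{\Cs^2}^2.
\]
By \eqref{eq:summable}, this tends to $0$ as $J\to\infty$, uniformly in $\e$. The same bound holds for $\bW$. Testing against bounded Lipschitz functions on $\Xs$, we conclude that $\widehat\bZ\to\bW$ in law. \qed

\section{Proof of Proposition \ref{prop:martingale}}\label{section:martingale}

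\subsection{Step 1: a Neumann problem with a parameter}

\begin{lemma}\label{lemma:neumann}
There are a ball $\mathscr{B}$ around $0$ in $\Cs^3$ and bounded linear maps $G_a:\Cs^2\to\Cs^{2,1/2}(\M)$, for $a\in\mathscr{B}$, such that
\begin{equation}\label{eq:neumann}
\Delta_aG_af=0\ \text{ in }\M,\qquad-\dN G_af=P_af\ \text{ on }\Sigma,\qquad\int_\Sigma G_af\,\dd z=0.
\end{equation}
The map $a\mapsto G_a$ is continuously differentiable in operator norm, and both it and its derivative are bounded on $\mathscr{B}$.
\end{lemma}

\begin{proof}
We add an unknown constant to the equation, which removes the compatibility condition. Define
\begin{gather*}
\mathscr{T}_a:\Cs^{2,1/2}(\M)\times\R\to\Cs^{0,1/2}(\M)\times\Cs^{1,1/2}(\Sigma)\times\R,\\
\mathscr{T}_a(U,c):=\Big(\Delta_aU+c,\ -\dN U,\ \int_\Sigma U\,\dd z\Big).
\end{gather*}
By (A), $\mathscr{T}_0$ is a bijection: the compatibility condition determines $c$, and the third entry determines the free constant in $U$. Hence $\mathscr{T}_0$ has a bounded inverse.

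The coefficients of $\Delta_a$ are polynomials in the entries of $\mathbf{g}[a]^{-1}$ and $D\mathbf{g}[a]$. By \eqref{eq:metric}, they are smooth functions of $a\in\Cs^3$ with values in $\Cs^1(\M)$. So $a\mapsto\mathscr{T}_a$ is smooth in operator norm, and then so is $a\mapsto\mathscr{T}_a^{-1}$ near $0$, by the Neumann series. The operator $P_a$ on $\Cs^2$ is also smooth in $a$. Therefore
\[
(G_af,c):=\mathscr{T}_a^{-1}(0,P_af,0)
\]
defines a map $a\mapsto G_a$ with the stated regularity on a small ball.

It remains to check that $c=0$. The divergence theorem for the metric $\mathbf{g}[a]$ gives
\[
-c\int_\M\dd\mathrm{vol}_{\mathbf{g}[a]}=\int_\M\Delta_aG_af\,\dd\mathrm{vol}_{\mathbf{g}[a]}=-\langle\dN G_af,w_a\rangle=\langle P_af,w_a\rangle=0.\qedhere
\]
\end{proof}

\subsection{Step 2: It\^o's formula and the proof of (i)}
The construction below is linear in $f$, so we may assume $\|f\|_{\Cs^2}\leq1$. By \eqref{eq:model},
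\[
\partial_ta_t=\Delta a_t+\e^{-1/4}\big(\Vol_{a_t}\bK(\cdot,\fq_t)-1\big).
\]
For $t\leq\sigma$ we have $\|a_t\|_{\Cs^5}\lesssim\e^{1/4}\e^{-1/16}=\e^{3/16}$. Hence $a_t\in\mathscr{B}$ and $\|\partial_ta_t\|_{\Cs^3}\lesssim\e^{-1/4}$. Set $U_t:=G_{a_t}f$. Lemma \ref{lemma:neumann} and the chain rule give, for $t\leq\sigma$,
\begin{equation}\label{eq:Ubounds}
\|U_t\|_{\Cs^2(\M)}\lesssim1,\qquad\|U_t-G_0f\|_{\Cs^2(\M)}\lesssim\e^{3/16},\qquad\|\partial_tU_t\|_{\Cs^2(\M)}\lesssim\e^{-1/4}.
\end{equation}
Directly from the definition of $P_a$, we also have
\begin{equation}\label{eq:Pbound}
\|P_{a_t}-P_0\|_{\Cs^0\to\Cs^0}\lesssim\e^{3/16}.
\end{equation}

On $[0,\theta_\sigma]$, the process $r\mapsto U_{\e L_r}$ is adapted, continuous and of finite variation in $\Cs^2(\M)$. Formula \eqref{eq:ito} extends to such a process, with one extra term for its own variation. (Along a partition, split each increment of $U_{\e L_r}(\fb_r)$ into the change of $\fb$, with $U$ frozen at the left endpoint, and the change of $U$. Apply \eqref{eq:ito} to the first part, and refine the partition using dominated convergence.) The $\dd r$ term vanishes by \eqref{eq:neumann}. Writing $s=\e L_r$, we are left with
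\begin{equation}\label{eq:itoU}
\dd\big[U_s(\fb_r)\big]=\big(\e\,\partial_sU_s-P_{a_s}f\big)(\fb_r)\,\dd L_r+DU_s(\fb_r)\cdot\dd\fm_r.
\end{equation}
Since $L\leq T/\e$ on $[0,\theta_\sigma]$, the other terms in \eqref{eq:itoU} show that the stochastic integral is bounded there, for each fixed $\e$. By optional sampling,
\[
\bM_t=\bM_t(f):=\e^{1/2}\int_{\theta_0}^{\theta_{t\wedge\sigma}}DU_{\e L_r}(\fb_r)\cdot\dd\fm_r
\]
is a bounded c\`adl\`ag martingale.

Now integrate \eqref{eq:itoU} from $\theta_0$ to $\theta_{t\wedge\sigma}$ and multiply by $\e^{1/2}$. The substitution $r=\theta_s$ turns $\fb_r$ into $\fq_s$ and $\dd L_r$ into $\e^{-1}\dd s$. The result is
\begin{equation}\label{eq:key}
X_t-X_0=R_t-\bN_t(f)+\bM_t,
\end{equation}
where
\[
X_t:=\e^{1/2}U_{t\wedge\sigma}(\fq_{t\wedge\sigma}),\qquad R_t:=\e^{1/2}\int_0^{t\wedge\sigma}(\partial_sU_s)(\fq_s)\,\dd s.
\]
By \eqref{eq:Ubounds}, $X$ is $\mathrm{O}(\e^{1/2})$ and the total variation of $R$ is $\mathrm{O}(\e^{1/4})$. This proves (i).

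\subsection{Step 3: the bracket and the proofs of (ii) and (iii)}
The processes $R$ and $\bN(f)$ are continuous and of finite variation. So \eqref{eq:key} and the product rule give
\[
[\bM]_t=[X]_t=X_t^2-X_0^2-2\int_0^tX_{s-}\big(\dd R_s-\dd\bN_s(f)+\dd\bM_s\big).
\]
The squares are $\mathrm{O}(\e)$, and the $\dd R$ integral is $\mathrm{O}(\e^{3/4})$. In the $\dd\bN(f)$ integral the powers of $\e$ cancel, leaving $2\int_0^{t\wedge\sigma}(U_s\,P_{a_s}f)(\fq_s)\,\dd s$. By \eqref{eq:Ubounds} and \eqref{eq:Pbound}, this integrand is within $\mathrm{O}(\e^{3/16})$ of $\varphi(\fq_s)$, where
\[
\varphi:=(G_0f)|_\Sigma\cdot(f-\bar f)
\]
is a fixed function with $\|\varphi\|_{\Cs^2}\lesssim1$. Thus
\begin{equation}\label{eq:bracket}
[\bM]_t=2\int_0^{t\wedge\sigma}\varphi(\fq_s)\,\dd s-2\int_0^tX_{s-}\,\dd\bM_s+\mathrm{O}(\e^{3/16}).
\end{equation}
The stochastic integral has mean zero, because $X$ and $\bM$ are bounded. Taking expectations gives $\E[\bM]_T\lesssim1$, and Doob's inequality yields (ii).

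By the It\^o isometry, the stochastic integral in \eqref{eq:bracket} has second moment $\mathrm{O}(\e)$. For the first term, \eqref{eq:Pbound} gives
\[
\int_0^{t\wedge\sigma}\big(\varphi(\fq_s)-\bar\varphi\big)\,\dd s=\e^{1/2}\,\bN_t(\varphi)+\mathrm{O}(\e^{3/16}).
\]
We have already proved (i) and (ii) for every function in $\Cs^2$. Applied to $\varphi$, they give $\E|\bN_t(\varphi)|^2\lesssim1$. Hence $[\bM]_t-2(t\wedge\sigma)\bar\varphi\to0$ in mean square.

Finally, \eqref{eq:neumann} with $a=0$ says that $(G_0f)|_\Sigma=(-\DtN)^{-1}(f-\bar f)$. So $\bar\varphi=\En(f,f)$, which proves (iii). This completes the proof of Proposition \ref{prop:martingale}, and with it the proof of Theorem \ref{theorem:main}. \qed

\end{document}
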